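\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\Hv}{H_{\mathrm{vert}}}
\newcommand{\Hd}{H_{\mathrm{deg}}}
\newcommand{\tO}{\widetilde O}
\newcommand{\tT}{\widetilde\Theta}

\title{\MakeUppercase{Growing a Tree in a Graph of Given Diameter}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree of a graph is grown from a root by adding uniformly random
boundary edges. We determine, up to an absolute constant, its largest
possible expected height over graphs with $n$ vertices and diameter at most
$D$, for all $n$ and $D$. In terms of the maximum degree $\Delta$, we
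replace the factor $\Delta$ in the known bound $O(\Delta(D+\log n))$ by the
optimal power of $\Delta$ for each $D$. We find the exact order for every
fixed $D$ and for all $D\ge\log\Delta$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a connected simple graph $G$ and a root $s$. Begin with the one-vertex
tree $s$, and keep attaching an edge drawn uniformly from those that lead
out of the current tree. The process ends with a spanning tree
$\tcal(G,s)$, whose height we denote by $h(\tcal(G,s))$.

On the complete graph this is the random recursive tree, of height
$(e+o(1))\ln n$ \cite{devroye,pittel}. General graphs were considered by
Devroye, Dujmovi\'c, Frieze, Mehrabian, Morin and Reed \cite{ddfmmr}. For a
graph with $n$ vertices, diameter $D$ and maximum degree $\Delta$, they
proved that the height is $O(\Delta(D+\log n))$ with high probability, and
$O(\sqrt{d\Delta}(D+\log n))$ if $G$ is $d$-degenerate. For
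$D\ge C\log\Delta$ they gave matching examples, all with $\log n=O(D)$. We
know of no later improvement. Their results do not say what happens for
smaller $D$, whether the term $\log n$ is needed, or how tall the tree can
be when degrees are unrestricted.

\subparagraph{Our results.}
Put
\[
 \kappa_D=\begin{cases}2^{D/2}&\text{if $D$ is even,}\\
 3\cdot2^{(D-3)/2}&\text{if $D$ is odd,}\end{cases}
 \qquad\qquad \theta_D=2/\kappa_D .
\]
For $D=2,3,4,5,6,7$ the values of $1-\theta_D$ are
$0,\frac13,\frac12,\frac23,\frac34,\frac56$. Let $\Hv(n,D)$ be the maximum
of $\E h(\tcal(G,s))$ over rooted graphs with at most $n$ vertices and
diameter at most $D$. Let $\Hd(\Delta,D)$ be the maximum over rooted graphs
with maximum degree at most $\Delta$ and diameter at most $D$.

\begin{enumerate}
\item Let $\lambda\le\Delta$ be the largest adjacency eigenvalue of $G$.
Theorem~\ref{thm:spectral} shows that for $D\ge3$, with probability
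$1-O(1/n)$,
\[
 h(\tcal(G,s))=O\bigl(\lambda^{1-\theta_D}(D+\log n)\bigr).
\]
The exponent is optimal for every $D$. The count of walks in \cite{ddfmmr}
gives $\lambda\le2\sqrt{d\Delta}$ for $d$-degenerate graphs, so this
strengthens both bounds quoted above.

\item For all $3\le D\le n$ (Theorems~\ref{thm:vert} and~\ref{thm:lower}),
\begin{equation}\label{eq:main}
 \Hv(n,D)=\Theta\Bigl(\sqrt{n\,\Phi\log(2n/D)}\Bigr),\qquad
 \Phi=\Bigl(\frac{\log n}{n}\Bigr)^{1/(\kappa_D-1)}+(D-2\log\log n)_+ .
\end{equation}
Thus diameters $3,4,5,6$ give $n^{1/4},n^{1/3},n^{2/5},n^{3/7}$, up to
logarithms. For $D\ge3\log\log n$ the order is $\sqrt{nD\log(2n/D)}$.

\item For fixed $D\ge3$ (Theorems~\ref{thm:fixed} and~\ref{thm:lower}),
\begin{equation}\label{eq:fixed}
 \Hd(\Delta,D)=\begin{cases}
 \Theta_D\bigl(\Delta^{1-\theta_D}(\log\Delta)^{\theta_D}\bigr)&\text{if $D$ is odd,}\\
 \Theta_D\bigl(\Delta^{1-\theta_D}(\log\Delta)^{\theta_D+1/2}\bigr)&\text{if $D$ is even.}
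 \end{cases}
\end{equation}

\item For diameter two, $\Hv(n,2)=\Theta(\log^2n)$ and
$\Hd(\Delta,2)=\Theta(\log^2\Delta)$ (Theorems~\ref{thm:spectral}
and~\ref{thm:two}).

\item For $D\ge\log\Delta$, we have
$\Hd(\Delta,D)=\Theta(\Delta D\log\Delta)$. The upper bound here is that of
\cite{ddfmmr}, since $n\le\Delta^{D+1}$. The lower bound
(Theorem~\ref{thm:lower}) shows that their term $\log n$ cannot be removed.
\end{enumerate}

We do not determine the exact order of $\Hd(\Delta,D)$ when $D\to\infty$
and $D<\log\Delta$. In that range our bounds differ by a factor
$O(\log\Delta\log\log\Delta)$.

\subparagraph{Our results on first-passage percolation.}
Following \cite{ddfmmr}, we view $\tcal(G,s)$ as the tree of geodesics for
independent exponential edge weights. We prove two facts about geodesics in
an arbitrary graph. First, a geodesic with many edges per unit of weight has
many vertices close to it (Lemma~\ref{lem:windows}). Second, a geodesic
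spends little of its weight in places where a shortcut was likely to exist
(Lemmas~\ref{lem:balls} and~\ref{lem:detour}). A small diameter creates
potential shortcuts between the vertices supplied by the first fact, and the
second fact then limits their number.

Sections~\ref{sec:prelim} and~\ref{sec:chains} develop the tools.
Sections~\ref{sec:spectral}--\ref{sec:fixed} contain the upper bounds, and
Sections~\ref{sec:lower} and~\ref{sec:two} the constructions. One technical
proof is deferred to the appendix.

We write $\log$ for $\log_2$. Implied constants are absolute except in
Section~\ref{sec:fixed}. In the upper bounds, $n$ and $D$ may be any upper
bounds on the number of vertices and the diameter, and $n$ is assumed large.
We put $\ell=\lceil6\log n\rceil$ and $\theta=\theta_D$. The set of vertices
within \emph{graph} distance $j$ of $u$ is $\Gamma_j(u)$. A walk is allowed
to stay in place.

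\section{Preliminaries}\label{sec:prelim}

Give the edges independent exponential weights of mean $1$. Let $\tau(x,y)$
be the least weight of a path from $x$ to $y$, and define $\tau(A,B)$
likewise for sets. A lightest path is a \emph{geodesic}, and
$B(x,a)=\{y:\tau(x,y)\le a\}$. Unqualified distances refer to $\tau$. The
geodesics from $s$ form a tree with the law of $\tcal(G,s)$
\cite[Section~3]{ddfmmr}. As in that paper, Chernoff's bound along paths of
at most $D$ edges gives
\begin{equation}\label{eq:cover}
 \Pr\{\max_v\tau(s,v)>2D+x\}\le ne^{-x/2}.
\end{equation}

The \emph{infection} from $A$ is the Markov process
$a\mapsto\{y:\tau(A,y)\le a\}$. Put $\mu(A,B)=\E\tau(A,B)$. This is a
deterministic function of two sets, which we often evaluate at random sets.
It decreases when either set grows. Restarting the infection from $A$ can
only delay it, so $\Pr\{\tau(A,B)>mx\}\le\Pr\{\tau(A,B)>x\}^m$ for integers
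$m\ge0$; this standard monotonicity is also used in \cite{aldous,ddfmmr}.
Hence
\begin{equation}\label{eq:restart}
 \Pr\{\tau(A,B)>2m\mu(A,B)\}\le2^{-m}
 \quad\text{and}\quad
 \mu(A,B)\le\frac{x}{\Pr\{\tau(A,B)\le x\}} .
\end{equation}

\begin{lem}\label{lem:balls}
Fix vertices $v,w$ and a family $\mathcal P$ of pairs of vertex sets. Let
$a$ be a stopping time of the infection from $v$, and let $A=B(v,a)$. Let
$b$ be the least radius, if any, with $(A,B(w,b))\in\mathcal P$. Then, for
each integer $m\ge0$,
\[
 \Pr\{b\text{ exists and }\tau(v,w)>a+b+2m\mu(A,B(w,b))\}\le2^{-m}.
\]
\end{lem}

\begin{proof}
Subtract $a-\tau(v,x)$ from the weight of each edge $xy$ with $x\in A$ and
$y\notin A$, and resample the edges inside $A$. Given the infection up to
time $a$, the new weights are independent exponentials. If $w\notin A$, the
new distance from $A$ to $w$ is $\tau(v,w)-a$. Using the new weights, grow a
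ball $B$ around $w$ until $(A,B)\in\mathcal P$, and modify the weights
around $B$ in the same way. Given $A$ and $B$, the resulting metric $\tau'$
has the law of $\tau$.

If $\tau(v,w)>a+b$, then paths from $w$ of old or new weight at most $b$
avoid $A$. In that case $B=B(w,b)$ and $\tau'(A,B)=\tau(v,w)-a-b$. Now apply
\eqref{eq:restart}.
\end{proof}

Stop the two balls at prescribed sizes and take a union bound over $n^4$
choices. With probability at least $1-n^{-2}$,
\begin{equation}\label{eq:balls}
 \tau(v,w)\le a+b+2\ell\,\mu(B(v,a),B(w,b))
 \quad\text{for all $v,w$ and all $a,b\ge0$.}
\end{equation}

We bound $\mu$ by the usual second moment method for a random path; see
\cite[Chapter~5]{lp}.

\begin{lem}\label{lem:moment}
Let $Q=(Q_0,\dots,Q_r)$ be a walk from $Y$ to $Y'$, drawn from any
distribution, and let $\beta(a,b)=\max_{u,u'}\Pr\{Q_a=u,Q_b=u'\}$. For all
$x_1,\dots,x_r\in(0,1]$,
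\[
 \mu(Y,Y')\le S\sum_{i=1}^rx_i,\qquad\text{where}\quad
 S=1+\sum_{0\le a<b\le r}\beta(a,b)\prod_{i=a+1}^b\frac2{x_i}.
\]
In particular, if $p\le1\le K$ and $\beta(a,b)\le Kp^{b-a}$ for all $a<b$,
then $\mu(Y,Y')=O_r(Kp)$.
\end{lem}

\begin{proof}
Generate the infection by independent rate-$1$ Poisson clocks on the ordered
pairs of equal or adjacent vertices. Take consecutive time slots of lengths
$x_1,\dots,x_r$. A walk is \emph{open} if, for each $i$, the clock of its
$i$th step rings in slot $i$. Let $Z$ be the conditional probability, given
the clocks, that $Q$ is open. For an independent copy $Q'$ of $Q$,
\[
 \frac{\E Z^2}{(\E Z)^2}
 =\E\prod_{i:\,(Q_{i-1},Q_i)=(Q'_{i-1},Q'_i)}\frac1{1-e^{-x_i}}\le S .
\]
The inequality follows by summing over the first common step $a+1$ and the
last common step $b$. So an open walk exists with probability at least
$1/S$, and \eqref{eq:restart} applies.
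\end{proof}

The next lemma has constants that do not depend on the length of the walk.

\begin{lem}\label{lem:link}
Let $r\ge2$, $0<p\le1/2$ and $K\ge1$. Suppose that for $0\le j<r/2$, every
$\Gamma_j(u)$ contains at most a fraction $K2^{r/2-j}p^{\kappa_r2^{-j}-1}$
of each of the nonempty sets $Y$ and $Y'$.
\begin{enumerate}
\item[(a)] If all graph distances between $Y$ and $Y'$ are at most $r$, then
$\mu(Y,Y')=O(K^2p)$.
\item[(b)] If they are at most $r+r'$ and $r$ is even, then
$\mu(Y,Y')=O(K^2(p+r'))$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $Q$ join independent uniform vertices of $Y$ and $Y'$. Put
$x_i=p2^{-|i-(r+1)/2|}$, so $\sum x_i\le3p$. Given $a<b$, let
$\alpha=(r/2-a)_+$, $\alpha'=(b-r/2)_+$ and $\gamma=\max(\alpha,\alpha')$.
Define $f(0)=0$, and $f(x)=\kappa_r2^{x-r/2}-1$ for $x>0$. Then
\[
 \beta(a,b)\le K^24^\gamma p^{f(\alpha)+f(\alpha')}.
\]
For every value $x$ that $\alpha$ or $\alpha'$ can take,
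$f(x)\ge\max(x,2^x-1)$; note that $f(1/2)=1/2$ for odd $r$. Also
$b-a\le\alpha+\alpha'$, and $x_i\ge p2^{-\gamma}$ for $a<i\le b$. So the
term $(a,b)$ of $S$ is at most
$K^24^{\gamma(\gamma+2)}2^{-(2^\gamma-1-\gamma)}$. Each
$\gamma\in\frac12\mathbb N$ arises from at most $(2\gamma+1)^2$ pairs. Hence
$S=O(K^2)$.

For (b), use walks of length $r+r'$. Give the same slots to the first $r/2$
and the last $r/2$ steps, and define openness using these steps only. The
second moment bound is unchanged. Between the two halves insert a slot of
length $2r'$. Given an open walk, its $r'$ middle steps can be traversed in
that slot with probability at least $1/2$, by Markov's inequality.
\end{proof}

\section{The volume around a long geodesic}\label{sec:chains}

Until Section~\ref{sec:lower}, $\rho$ ranges over $1,2,4,\dots$. Call a
vertex $x$ \emph{$\rho$-fast} if
$\Pr\{|B(x,a)|<\rho\}\le\rho e^{-\rho a/2}$ for all $a\ge0$. This property
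does not depend on the weights.

\begin{lem}\label{lem:fast}
The vertices that are not $\rho$-fast induce a subgraph whose largest
eigenvalue is less than $2\rho$.
\end{lem}

\begin{proof}
Suppose not. Take a nonnegative eigenvector $f$ of this subgraph, with
eigenvalue at least $2\rho$ and $\max f=f(x)=1$. Run the infection from $x$
inside the subgraph. For the infected set $A$, put $F=\sum_{y\in A}f(y)$, so
$1\le F\le|A|$. While $|A|<\rho$,
\[
 \sum_{y\in A}\ \sum_{z\sim y,\,z\notin A}f(z)\ge2\rho F-|A|F\ge\rho F .
\]
Infecting $z$ lowers $1/F$ by at least $f(z)/(2F^2)$, so the drift of $1/F$
is at most $-\rho/(2F)$. At time $a$ we therefore have
$\E[F^{-1};|A|<\rho]\le e^{-\rho a/2}$. Since $F\le|A|$, the vertex $x$ is
$\rho$-fast, a contradiction.
\end{proof}

Let $P$ be a geodesic from $s$. The \emph{position} of $z\in V(P)$ is
$\tau(s,z)$. Take positive integers $k_1\le k_2\le k_4\le\cdots$ with
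$t_\rho=2k_\rho/\rho\to0$. A \emph{$\rho$-window} is an interval
$[it_\rho,(i+1)t_\rho)$ with $i$ an integer. For $\rho\ge2$, it is
\emph{dense} if it holds the positions of more than $22k_\rho$ vertices of
$P$. A $1$-window is dense if it holds at least one. Let $W_\rho$ be the
number of dense $\rho$-windows.

\begin{lem}\label{lem:windows}
There are integer random variables $Z_\rho\ge0$ with
$\E Z_\rho\le2n\rho2^{-k_\rho}$ such that the following hold for every $P$.
\begin{enumerate}
\item[(a)] $|V(P)|\le66\sum_\rho k_{2\rho}W_\rho$.
\item[(b)] All but at most $Z_\rho$ dense $\rho$-windows hold a vertex $z$
of $P$ with $|B(z,t_\rho)|\ge\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Positions are distinct and $t_\rho\to0$. So each vertex of $P$ lies, for
some $\rho$, in a dense $\rho$-window and a non-dense $2\rho$-window. A
$\rho$-window meets at most three $2\rho$-windows, which proves (a).

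Part (b) is trivial for $\rho=1$. Let $\rho\ge2$ and $k=k_\rho$. Call a path
\emph{light} if it has $k$ edges and weight at most $k/(11\rho)$. A dense
window contains a light subpath of $P$. Let $Z_\rho$ count the light paths
with no $\rho$-fast vertex, together with the $\rho$-fast vertices $z$ with
$|B(z,t_\rho)|<\rho$. Then (b) holds. A given path is light with probability
at most $(e/(11\rho))^k$. By Lemma~\ref{lem:fast}, at most $n(2\rho)^k$
paths of $k$ edges avoid the $\rho$-fast vertices. Hence
$\E Z_\rho\le n2^{-k}+n\rho e^{-k}$.
\end{proof}

Given $\rho$, put
\[
 t=2\ell/\rho,\qquad \nu=\rho/(2t)=\rho^2/(4\ell),\qquad q_j=t^{2^{1-j}} .
\]
Choose vertices $z_i$ on a geodesic from $s$, at pairwise distances greater
than $2t$. Choose exactly $\rho$ vertices from each ball $B(z_i,t)$, where
each of these balls is required to be large enough. We call the set $X$ of
chosen vertices a \emph{$\rho$-chain}, and its elements \emph{points}. A
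point $y$ chosen from $B(z_i,t)$ has position $\pi(y)=\tau(s,z_i)$, and we
say that $y$ lies in an interval if $\pi(y)$ does. Clearly $\tau(y,y')$ and
$|\pi(y)-\pi(y')|$ differ by at most $2t$, and
\begin{equation}\label{eq:density}
 \text{an interval of length $a$ contains at most $\nu a+\rho=\nu(a+2t)$ points.}
\end{equation}
Let $\chi_\rho$ be the largest size of a $\rho$-chain.

\begin{cor}\label{cor:chain}
With probability $1-O(1/n)$, we have
$h(\tcal(G,s))\le198\,\ell\sum_{\rho\le\lambda}\chi_\rho/\rho$.
\end{cor}

\begin{proof}
Take $k_\rho=\ell$. With probability $1-O(1/n)$, we have $Z_\rho=0$ for all
$\rho\le n$, and none of the at most $n\lambda^\ell$ paths of $\ell$ edges
has weight at most $\ell/(11\lambda)$. Then $W_\rho=0$ for $\rho>\lambda$.
For $\rho\le\lambda$, using every third dense window gives
$\chi_\rho\ge\rho W_\rho/3$.
\end{proof}

Let $\ecal$ be the event that this bound holds, that \eqref{eq:balls} holds,
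and that $\max_v\tau(s,v)\le2D+4\ln n$. It has probability $1-O(1/n)$.
Apply \eqref{eq:balls} to the ends of the geodesic that carries a chain $X$.
On $\ecal$, all nonempty $Y,Y'\subseteq X$ then satisfy
\begin{equation}\label{eq:gap}
 \min\pi(Y')-\max\pi(Y)\le2t+2\ell\,\mu(Y,Y').
\end{equation}
For $Z\subseteq X$ with $|Z|\ge2$, let $Z^-$ and $Z^+$ be its first and last
$\lceil|Z|/3\rceil$ points in order of position. By \eqref{eq:gap},
\begin{equation}\label{eq:thirds}
 \text{at least $|Z|/3$ points of $Z$ lie in an interval of length $2t+2\ell\,\mu(Z^-,Z^+)$.}
\end{equation}

We also need a deterministic count. Let $a\ge t$, and let $Z\subseteq X$ lie
in a half-open interval of length $2^Ia$. Subdivide this interval
dyadically. For $0\le i\le I$, a subinterval of length $2^ia$ is \emph{rich}
if it contains at least $2^{-i/10}\nu a$ points of $Z$. Let $R_i$ be the
number of rich subintervals of that length.

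\begin{lem}\label{lem:count}
$|Z|=O(\nu a)\bigl(1+\sum_iR_i2^{-i/10}\bigr)$.
\end{lem}

\begin{proof}
If the whole interval is not rich, then $|Z|\le\nu a$. Otherwise each point
lies in a non-rich half of a rich interval, or in a rich interval of length
$a$. The latter contains at most $3\nu a$ points, by \eqref{eq:density}.
\end{proof}

\section{An upper bound in terms of the spectral radius}\label{sec:spectral}

\begin{lem}\label{lem:crude}
There is a constant $C$ for which the following holds on $\ecal$. Let
$r\in\{0,2,3,4,\dots\}$ and $R=C\rho^2$, with $R\ge2^{\kappa_r}$. If $Z$ is
a subset of a $\rho$-chain and its points are pairwise within graph distance
$r$, then $|Z|\le R^{1-1/\kappa_r}$.
\end{lem}

\begin{proof}
We use induction on $r$. The case $r=0$ is trivial, as $\kappa_0=1$. For
$r\ge2$, put $p=R^{-1/\kappa_r}\le1/2$ and suppose that
$|Z|>Rp\ge\sqrt C\rho$. For $j<r/2$, induction gives
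$|Z\cap\Gamma_j(u)|\le R^{1-2^{-j}}$. This is at most a fraction
$3p^{\kappa_r2^{-j}-1}$ of $Z^-$ or $Z^+$. By Lemma~\ref{lem:link},
$\mu(Z^-,Z^+)\le C_0p$, where $C_0$ does not depend on $C$ or $r$. By
\eqref{eq:thirds} and \eqref{eq:density},
\[
 |Z|/3\le2\rho+C_0p\rho^2/2\le\bigl(2C^{-1/2}+C_0/C\bigr)|Z| .
\]
This is false for large $C$.
\end{proof}

\begin{thm}\label{thm:spectral}
Let $G$ have at most $n$ vertices, diameter at most $D$ and largest
adjacency eigenvalue $\lambda$, and let $s\in V(G)$. With probability
$1-O(1/n)$, the height of $\tcal(G,s)$ is
$O(\lambda^{1-\theta_D}(D+\log n))$ if $D\ge3$, and $O(\log^2n)$ if $D=2$.
\end{thm}

\begin{proof}
On $\ecal$, every $\rho$ satisfies
\begin{equation}\label{eq:scale}
 \ell\chi_\rho/\rho=O\bigl(\rho^{1-\theta}(D+\ell)\bigr).
\end{equation}
If $C\rho^2\ge2^{\kappa_D}$, this is Lemma~\ref{lem:crude} with $r=D$.
Otherwise $\rho^\theta\le2$, and it follows from \eqref{eq:density} because
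all positions are $O(D+\ell)$. Substitute \eqref{eq:scale} into
Corollary~\ref{cor:chain}. For $D\ge3$ the sum is geometric with ratio at
least $2^{1/3}$. For $D=2$ it has $O(\log n)$ terms, each $O(\ell)$.
\end{proof}

\section{An upper bound in terms of the number of vertices}\label{sec:vert}

\begin{thm}\label{thm:vert}
For $3\le D\le n$, we have
$\Hv(n,D)=O\bigl(\sqrt{n\Phi\log(2n/D)}\bigr)$, with $\Phi$ as in
\eqref{eq:main}.
\end{thm}

The union bound in \eqref{eq:balls} costs a factor $\ell$. We avoid it by
observing that a large chain makes many pairs of vertices behave atypically
at once. Put $\delta=(D-2\log\log n)_+$.

\begin{lem}\label{lem:typical}
Let $D\ge3$ and $n^{1/4}\le\rho\le n$. There is $\phi=O(t^\theta+\delta)$
such that $\E\chi_\rho=O\bigl(\nu\phi+n^{1/10}(\nu\phi)^{9/10}\bigr)$.
\end{lem}

\begin{proof}
If $t^\theta\le1/2$, let $r=D$. Otherwise let $r$ be the largest even
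integer with $t^{\theta_r}\le1/2$, so that $2\log\log n-O(1)\le r<D$. Put
$p=t^{\theta_r}$ and $\phi=p+D-r$. Then $t\le\phi=O(t^\theta+\delta)$ and
$q_j=p^{\kappa_r2^{-j}}$.

Let $C_1$ be such that Lemma~\ref{lem:link}(a) with $K=7$ gives the bound
$C_1p$. Let $C_2$ be a large constant. For a power of two $y$ that exceeds a
large constant $y_0$, put
\[
 T=y\phi,\qquad N=y^{-1/10}\nu\phi,\qquad L=C_2\log y,\qquad
 \eta_j=2^{r/2-j}Lq_j .
\]
Let $E_y$ be the event that some $\rho$-chain has subsets $Y,Y'$, each of at
least $N$ points, lying in two intervals of length at most $T$ whose gap has
length in $[T,2T)$. We claim that
\begin{equation}\label{eq:Ey}
 \Pr\{E_y\}=O\bigl((n/(\nu\phi))^2y^{-20}\bigr).
\end{equation}

\emph{Exceptional pairs.} Fix vertices $v,w$. Call a number $a$
\emph{$(\eta,m)$-bad} if $\eta\le a\le\tau(v,w)-\eta$ and
\[
 \mu\bigl(B(v,a-\eta),\,B(w,\tau(v,w)-a-\eta)\bigr)\le m .
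\]
Apply Lemma~\ref{lem:balls}, with $\mathcal P$ the family of pairs having
$\mu\le m$. It shows that a fixed $a$ is $(\eta,m)$-bad with probability at
most $2^{1-\eta/m}$. For $1\le j<r/2$, let $\mathcal B_j$ be the set of
$(\eta_j,C_1q_j)$-bad multiples of $\eta_j$ in $(0,4T]$. Call $(v,w)$
\emph{exceptional} if $\sum_j3\nu\eta_j|\mathcal B_j|>N/4$, or if some
multiple of $T/8$ in $(0,4T]$ is $(T/8,T/L)$-bad. The sum has mean
$O(\nu T2^{-L/C_1})$. So $(v,w)$ is exceptional with probability
\[
 O\bigl(y^{11/10}2^{-L/C_1}+2^{-L/8}\bigr)=O(y^{-21}).
\]

Suppose that $E_y$ occurs, with $Y$ before $Y'$. Take $v\in Y$ at or before
the median of $Y$, and $w\in Y'$ at or after the median of $Y'$. There are
at least $N^2/4$ such pairs. We show that all are exceptional, so that
Markov's inequality gives \eqref{eq:Ey}.

Suppose that $(v,w)$ is not exceptional. Shift positions so that $\pi(v)=0$,
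and keep only the points in $[0,\pi(w)]\subseteq[0,4T]$. If $Z,Z'$ are sets
of such points, then
\begin{equation}\label{eq:bad}
 \max\pi(Z)+\eta+4t\le a\le\min\pi(Z')-\eta-4t\ \text{ and }\ \mu(Z,Z')\le m
 \quad\Longrightarrow\quad a\text{ is $(\eta,m)$-bad},
\end{equation}
because the two balls in the definition contain $Z$ and $Z'$. For each $j$,
delete the points whose positions are within $\eta_j$ of $\mathcal B_j$.
Since $\eta_j\ge4t$ for $j\ge1$, at most $N/4$ points are deleted in all, by
\eqref{eq:density}.

\emph{The surviving points are spread out.} We show by induction on $j<r/2$
that each $\Gamma_j(u)$ contains at most $20\nu\eta_j$ of them. For $j=0$
this holds because $\nu\eta_0\ge\nu t^2=\ell$. Suppose that it fails for
some $j\ge1$ and $u$. Take a median surviving point of $\Gamma_j(u)$, at
position $a_0$. At most $7\nu\eta_j$ points lie within $3\eta_j$ of $a_0$.
So the sets $Z$ and $Z'$ of surviving points of $\Gamma_j(u)$ before
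$a_0-3\eta_j$ and after $a_0+3\eta_j$ each have more than $3\nu\eta_j$
points. For $i<j$, any $\Gamma_i(u')$ contains at most a fraction
\[
 7\eta_i/\eta_j=7\cdot2^{j-i}q_j^{2^{j-i}-1}
\]
of either set. Lemma~\ref{lem:link}(a), with length $2j$, gives
$\mu(Z,Z')\le C_1q_j$. By \eqref{eq:bad}, the multiple of $\eta_j$ nearest
to $a_0$ is in $\mathcal B_j$. So the median point was deleted, a
contradiction.

At least $N/4$ points survive in each of $Y$ and $Y'$.
Lemma~\ref{lem:link} applies to these two sets with $K=80Ly^{1/10}$. It
gives $\mu=O(L^2y^{1/5}\phi)\le T/L$. By \eqref{eq:bad}, a multiple of $T/8$
near the middle of the gap is $(T/8,T/L)$-bad. This contradiction proves
\eqref{eq:Ey}.

\emph{Conclusion.} Let $y_1\ge y_0$ be a power of two, and suppose that no
$E_y$ with $y\ge y_1$ occurs. Apply Lemma~\ref{lem:count} to a chain, with
$a=y_1\phi$. If $R_i\ge3$, the first and last rich intervals of length
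$2^ia$ witness $E_y$ for some $y\ge2^iy_1$. So every $R_i\le2$, and
$\chi_\rho=O(y_1\nu\phi)$. By \eqref{eq:Ey}, this bound fails with
probability $O((n/(\nu\phi))^2y_1^{-20})$. Summing this tail proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vert}]
First let $D\ge\log n$, so that $\Phi=\Theta(D)$. Use
Lemma~\ref{lem:windows} with $k_\rho=3\log(2\rho)$. Every third ball in part
(b) gives a disjoint family, so $W_\rho\le3n/\rho+Z_\rho$, which has mean
$O(n/\rho)$. Also $W_\rho\le1+\max_v\tau(s,v)/t_\rho$. Use the first bound
for $\rho>\rho_0$, and the second with \eqref{eq:cover} for
$\rho\le\rho_0$. The expected height is
$O(\rho_0D+n\log(2\rho_0)/\rho_0)$. Take $\rho_0=\sqrt{(n/D)\log(2n/D)}$.

Now let $D<\log n$, and put $\rho_0=\sqrt{n\log n/\Phi}$. We must show that
the sum in Corollary~\ref{cor:chain} has mean $O(n\ell/\rho_0)$. The terms
with $\rho>\rho_0$ satisfy this because $\chi_\rho\le n$. On $\ecal$, those
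with $\rho<n^{1/4}$ total $O(\ell n^{(1-\theta)/4})$ by \eqref{eq:scale}.
This suffices, since
$n\ell/\rho_0=\Omega(\ell(n/\ell)^{(1-\theta)/(2-\theta)})$.

For the remaining terms, $\log n/n\le\Phi^{\kappa_D-1}$ gives
$(\log n/\rho_0)^\theta\le\Phi$. Hence in Lemma~\ref{lem:typical} we have
$\phi=O(\Phi(\rho_0/\rho)^{2/3})$ and $\nu\phi=O(n(\rho/\rho_0)^{4/3})$. So
$\E\chi_\rho=O(n(\rho/\rho_0)^{6/5})$, and these terms also total
$O(n\ell/\rho_0)$. The complement of $\ecal$ adds $O(1)$ to the expected
height.
\end{proof}

\section{Upper bounds for graphs of fixed diameter}\label{sec:fixed}

\begin{thm}\label{thm:fixed}
For each fixed $D\ge3$, the upper bound in \eqref{eq:fixed} holds.
\end{thm}

Here a chain may occupy a tiny part of the graph, so counting exceptional
pairs is not enough. We use instead a statement about all geodesics at once.
An \emph{$(\eta,b)$-detour} of a geodesic $P$ is a triple $(z,u,z')$ with
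$z,z'\in V(P)$ and $\tau(z,z')\ge100\eta$, such that $u$ has at least $b$
neighbours in each of $B(z,\eta)$ and $B(z',\eta)$. Its \emph{span} is the
part of $P$ between $z$ and $z'$. The next lemma is proved in
Appendix~\ref{app:detour}.

\begin{lem}\label{lem:detour}
With probability $1-O(1/n)$, the following holds for every geodesic $P$,
every $\eta\in\{2^i:i\in\mathbb Z\}$ and every integer $b\ge1/\eta$. If $P$
has weight at most $T$, then the union of the spans of its
$(\eta,b)$-detours has weight $O(\ell^2\eta+Te^{-b\eta})$. There are no such
detours if $b\eta>\ell$.
\end{lem}

We add this conclusion to $\ecal$. In this section constants may depend on
$D$. We assume that $\Delta$ is large, take $n=\Delta^{D+1}$, and fix $\rho$
with $\sqrt\Delta\le\rho\le\Delta$. The symbols $\tO$ and $\tT$ hide bounded
powers of $\ell$, which are negligible against any fixed positive power of
$1/t$. Put
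\[
 k=\lceil D/2\rceil-1,\qquad
 T^*=\begin{cases}t^\theta=q_k^{2/3}&\text{if $D$ is odd,}\\
 t^\theta\sqrt\ell=\sqrt{\ell q_k}&\text{if $D$ is even.}\end{cases}
\]
Our aim is to prove $\E[\chi_\rho;\ecal]=O(\nu T^*)$. Assume $\ecal$, and
let $X$ be a $\rho$-chain. Lemma~\ref{lem:crude} gives
\begin{equation}\label{eq:crude}
 |X\cap\Gamma_j(u)|\le C\rho^2q_j=\tO(\nu q_j)\quad(0\le j\le k),
 \qquad |X\cap\Gamma_1(u)|\le2\sqrt C\,\nu t .
\end{equation}
Discard the first and the last $\lceil\nu T^*\rceil$ points of $X$. If
anything is left, Lemma~\ref{lem:link} with $p=t^\theta$ and $K=\tO(1)$
applies to the two discarded sets. By \eqref{eq:gap}, the remaining points
lie in an interval of length $2^IT^*$, for a deterministic $I$ with
$2^I=\tO(1)$. We will apply Lemma~\ref{lem:count} to them with $a=T^*$.

\subsection{Finding sparse sets}

\begin{lem}\label{lem:hub}
Let $1\le j\le k$ and $Z\subseteq X\cap\Gamma_j(u)$, with
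$|Z|\ge\nu q_j^{3/2}$. Give each $y\in Z$ a walk of length $j$ to $u$, with
penultimate vertex $c(y)$.
\begin{enumerate}
\item[(a)] If $c$ takes each value on at most a fraction $\beta\le1$ of $Z$,
then at least $|Z|/3$ points of $Z$ are within distance
$\tO(\beta+q_j^{5/4}+t)$ of $u$.
\item[(b)] If $j\ge2$ and $|Z|\ge\nu q_j$, then at least half of the points
$y\in Z$ have $\tau(y,c(y))\le q_j^{5/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $p=\max(\beta,q_j^{5/4})$. Let $Z_1\subseteq Z$ have at least
$|Z|/3$ points, and let $Q$ be the walk of a uniform point of $Z_1$. Then
$\Pr\{Q_{j-1}=x\}\le3\beta$. For $i\ge2$, \eqref{eq:crude} gives
$\Pr\{Q_{j-i}=x\}=\tO(q_j^{2^i-3/2})=\tO(p^i)$. By Lemma~\ref{lem:moment},
$\mu(Z_1,\{u\})=\tO(p)$. The triangle inequality through $u$ gives
$\mu(Z^-,Z^+)=\tO(p)$. So by \eqref{eq:thirds} we can choose $Z_1$ with
$\tau$-diameter $a=\tO(p+t)$. For $y\in Z_1$, apply \eqref{eq:balls} to
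$B(y,a)\supseteq Z_1$ and $B(u,0)$.

(b) Let $Z'$ be the set of points of $Z$ with $\tau(y,c(y))>q_j^{5/4}$.
Recall that $t\le q_{j-1}=q_j^2$. Suppose that $c$ takes one value $x$ on at
least $\nu q_j^{5/2}$ points of $Z'$. By \eqref{eq:crude}, part (a) applies
to them at level $j-1$, with $\beta=\tO(q_j^{3/2})$. It puts one of them
within $\tO(q_j^{3/2})$ of $x$, contrary to the definition of $Z'$.

Hence, if $|Z'|>|Z|/2$, part (a) applies to $Z'$ at level $j$, with
$\beta=2q_j^{3/2}$. It puts at least $\nu q_j/6$ points within
$\tO(q_j^{5/4})$ of $u$, contrary to \eqref{eq:density}.
\end{proof}

Fix $0\le i\le I$. For a large constant $C_3$, put
\[
 T=2^iT^*,\qquad N=2^{-i/10}\nu T^*/2,\qquad M=C_3(i+1)\nu q_k .
\]
Call a vertex set $Y$ \emph{sparse} if $|Y|\ge N$ and, for all $u$, we have
$|Y\cap\Gamma_k(u)|\le M$ and $|Y\cap\Gamma_j(u)|\le C\rho^2q_j$ for $j<k$.
This property does not involve the weights.

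\begin{lem}\label{lem:sparse}
On $\ecal$, if an interval of length $T$ contains at least $2N$ points of a
$\rho$-chain, then these points include a sparse set.
\end{lem}

\begin{proof}
Let $P$ be the part of the geodesic between the extreme positions of these
points. Let $L=C_4(i+1)$ and $M_1=2\sqrt C\nu t$. For $2\le j\le k$, let
$a_j$ be the least integer power of two that is at least
$\sqrt{LM_{j-1}/\nu}$, and let $M_j=C_5\nu a_j$. Here $C_4$ and $C_5$ are
large constants. By induction, $q_j\le a_j=O(Lq_j)$, so $M_k\le M$ for a
suitable $C_3$.

At each stage $j=2,\dots,k$ we delete at most $N/k$ points, after which
every $\Gamma_j(u)$ will contain at most $M_j$ surviving points. For $j=1$
this bound holds by \eqref{eq:crude}. For integers $g\ge0$, put
\[
 \eta_g=2^{g+1}a_j,\qquad b_g=\lceil2^{-g/10}\nu a_j/M_{j-1}\rceil,
 \qquad\text{so that}\quad b_g\eta_g\ge2^{9g/10}L .
\]
Delete the points whose positions lie in the span of an
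$(\eta_g,b_g)$-detour of $P$, for any $g$. By Lemma~\ref{lem:detour}, only
values with $2^{9g/10}\le\ell$ matter, and the spans cover weight
$\tO(q_j)+O(Te^{-L})$. Each span has weight more than $2t$. So by
\eqref{eq:density} we delete $\tO(\nu q_j)+O(\nu Te^{-L})\le N/k$ points.

Suppose that more than $M_j$ points survive in some $\Gamma_j(u)$. For each
of them, choose a neighbour $c(y)$ of $u$ with $y\in\Gamma_{j-1}(c(y))$. By
Lemma~\ref{lem:hub}(b), more than $M_j/2$ of them have
$\tau(y,c(y))\le q_j^{5/4}$. Apply Lemma~\ref{lem:count} to these points,
with $a=a_j$. For large $C_5$, some $R_g$ exceeds $300$. So two rich
intervals of length $2^ga_j$ are at least $100\eta_g$ apart. In each, choose
a vertex of $P$ at the position of a surviving point, and call these
vertices $z$ and $z'$.

For the points $y$ counted in the first interval,
$\tau(z,c(y))\le2^ga_j+t+q_j^{5/4}\le\eta_g$. By the previous stage, $c$
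takes each value at most $M_{j-1}$ times. So $u$ has at least $b_g$
neighbours in $B(z,\eta_g)$, and likewise in $B(z',\eta_g)$. Thus
$(z,u,z')$ is a detour whose span contains the position of a surviving
point, a contradiction.
\end{proof}

Let $p=(M/N)^2$ if $D$ is odd, and $p=M/N$ if $D$ is even. Then
$p=\tT(T^*)$, and the definitions give
\begin{equation}\label{eq:p}
 p=O(T)\ \text{ for odd $D$},\qquad \ell p=O(T)\ \text{ for even $D$}.
\end{equation}
Each $\Gamma_j(u)$ contains at most a fraction $p^{D/2-j}$ of a sparse set.
For $j=k$ this is the definition of $p$, and for $j>k$ it is trivial. For
$j=k-g$ with $g\ge1$, the fraction is $\tO(q_k^{2^g}/T^*)$, which is smaller
than required by a power of $q_k$. Applying Lemma~\ref{lem:moment} to a walk
of length $D$ between independent uniform vertices, we get
\begin{equation}\label{eq:sparse}
 \mu(Y,Y')=O(p)\quad\text{for any two sparse sets $Y,Y'$.}
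\end{equation}

\subsection{Odd diameter}

For odd $D$ we cannot afford the factor $\ell$ in \eqref{eq:gap}. Instead we
show that if there are many places to reach, then they provide many routes
to one another. In a weighted graph, call $z$ a \emph{centre} if the ball of
radius $2T$ around $z$ contains a sparse set. Sparseness always refers to
$G$.

\begin{lem}\label{lem:edges}
Let $D$ be odd and assume \eqref{eq:balls}. If $z,z'$ are centres with
$\tau(z,z')>6T$, then at least $1/(2p)$ edges join $B(z,3T)$ to $B(z',3T)$.
\end{lem}

\begin{proof}
Let $Y\subseteq B(z,2T)$ and $Y'\subseteq B(z',2T)$ be sparse. Write
$q=q_k$, so $T=\tT(q^{2/3})$. Call $u$ \emph{heavy} for $Y$ if
$|Y\cap\Gamma_k(u)|\ge\nu q^{5/4}$. In that case, a walk $Q$ of length $k$
to $u$ from a uniform vertex of this intersection has
$\Pr\{Q_{k-g}=x\}=\tO(q^{2^g-5/4})=\tO(q^{3g/4})$ for $g\ge1$. By
Lemma~\ref{lem:moment} and \eqref{eq:balls},
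$\tau(z,u)\le2T+\tO(q^{3/4})\le3T$. The same holds for $Y'$ and $z'$.

Now let $Q$ have length $2k+1$ and join independent uniform vertices of $Y$
and $Y'$. Suppose that, with probability at least $1/2$, $Q_k$ is heavy for
$Y$ and $Q_{k+1}$ is heavy for $Y'$. Each value of $(Q_k,Q_{k+1})$ has
probability at most $p$, so the lemma follows.

Otherwise, condition $Q$ on one of these two vertices not being heavy. Then
$\beta(k,k+1)=\tO(q^{5/4+1-4/3})=\tO(q^{11/12})$. For $g,g'\ge0$ with
$g+g'\ge1$, we have $\beta(k-g,k+1+g')=\tO(q^{2^g+2^{g'}-4/3})$. A stretch
that avoids the middle step, and whose far end is $g\ge1$ steps from it, has
$\beta=\tO(q^{2^g-2/3})$. In all cases $\beta(a,b)=\tO(q^{5(b-a)/6})$. So
$\mu(Y,Y')=\tO(q^{5/6})$, and \eqref{eq:balls} gives $\tau(z,z')\le5T$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:odd}
Let $D$ be odd and let $A$ contain a sparse set. Let
$U_m=\{y:\tau(A,y)>mT\}$. Then
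\[
 \sum_{m=0}^{2^I}\Pr\{\text{the weighted graph $G[U_m]$ has a centre}\}=O(1).
\]
\end{lem}

\begin{proof}
Write the weights as $2\min(\omega',\omega'')$, where $\omega'$ and
$\omega''$ are independent copies of them, with metrics $\tau'$ and
$\tau''$. The event $\{U_m=U\}$ does not depend on the edges inside $U$. So
the probability in the lemma is unchanged if we weight $G[U_m]$ by
$\omega'$. It is therefore at most $\Pr\{\Lambda>mT\}$, where $\Lambda$ is
the maximum of $\tau(A,z)$ over the centres $z$ of $(G,\omega')$, or $0$ if
there are none. Inequality \eqref{eq:balls} fails for $\omega'$ with
probability at most $n^{-2}$. So it suffices to show that
$\E[\Lambda\mid\omega']=O(T)$ when it holds.

Take a maximal family $z_1,\dots,z_J$ of centres of $(G,\omega')$ with
pairwise $\tau'$-distances greater than $6T$. Let $Y_1$ be a sparse set
within $\tau'$-distance $2T$ of $z_1$. Let $\xi_{ab}$ be the least
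$\omega''$-weight of an edge between the $\tau'$-balls of radius $3T$ around
$z_a$ and $z_b$, with $\xi_{aa}=0$. These balls are disjoint. By
Lemma~\ref{lem:edges}, the $\xi_{ab}$ with $a<b$ are independent
exponentials of mean at most $2p$. Moreover,
\[
 \Lambda\le O(T)+2\tau''(A,Y_1)+2\max_b\min_a(\xi_{1a}+\xi_{ab}).
\]
For each $b\ne1$, the $J-1$ choices $a\ne1$ give independent sums. So for
$J\ge2$, the last maximum exceeds $2x$ with probability at most
$(J-1)(2e^{-x/(2p)})^{J-1}\le(4e^{-x/(2p)})^{J-1}$. Its mean is thus $O(p)$,
uniformly in $J$. Now use \eqref{eq:sparse} and \eqref{eq:p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $R_i^*\le2^I$ be the maximum, over all $\rho$-chains, of the number of
rich intervals of length $T=2^iT^*$ in the subdivision fixed above. On
$\ecal$, each rich interval contains a sparse set, by
Lemma~\ref{lem:sparse}. If $D$ is even, then \eqref{eq:gap},
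\eqref{eq:sparse} and \eqref{eq:p} put any two rich intervals within $O(T)$
of each other. So $R_i^*=O(1)$.

Let $D$ be odd. Let $\sigma$ be the first time at which the set $A$ infected
from $s$ contains a sparse set. Suppose that $\ecal$ holds and some chain
has at least $m+6$ rich intervals, the first of which starts at $a$. Then
$\sigma\le a+2T$. The last one contains the position of a centre $z$ with
$\tau(s,z)\ge a+(m+5)T$. So all of $B(z,2T)$ is uninfected at time
$\sigma+mT$. The Markov property at $\sigma$ and Lemma~\ref{lem:odd} give
$\E[R_i^*;\ecal]=O(1)$.

In both cases Lemma~\ref{lem:count} yields
$\E[\ell\chi_\rho/\rho;\ecal]=O(\ell\nu T^*/\rho)=O(\rho T^*)$. Summing over
$\sqrt\Delta\le\rho\le\Delta$ gives the bound in \eqref{eq:fixed}. The terms
of Corollary~\ref{cor:chain} with $\rho<\sqrt\Delta$ are negligible by
\eqref{eq:scale}, and the complement of $\ecal$ contributes $O(1)$.
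\end{proof}

\section{Lower bounds for diameter at least three}\label{sec:lower}

\begin{thm}\label{thm:lower}
The lower bounds in \eqref{eq:main} and \eqref{eq:fixed} hold. Moreover, for
$\Delta\ge2$ and $D\ge3$, the quantity $\Hd(\Delta,D)$ is
$\Omega(\Delta^{1-\theta_D}(\log\Delta)^{\theta_D})$. It is
$\Omega(\Delta D)$ if $D\ge3\log\log\Delta$, and
$\Omega(\Delta D\log\Delta)$ if $D\ge\log\Delta$.
\end{thm}

As in \cite{ddfmmr}, we attach a shallow tree to a long graph that is
crossed quickly. Our long graph is a string of cliques, and our tree has
very different degrees on different levels. From now on $\rho$ is any
sufficiently large integer, $t=20\ln\rho/\rho$, and $q_j=t^{2^{1-j}}$.

\subsection{Cliques}

The following estimates are standard; see Janson \cite{janson} for sharper
results of this kind.

\begin{lem}\label{lem:clique}
In $K_\rho$, each distance has mean at most $t$, and all distances are at
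most $t$ with probability $1-O(\rho^{-3})$. If $O,O'$ are disjoint sets of
at most $\rho^{1/4}$ vertices, then with probability at least
$1-\rho^{-2/5}$, every path between them of weight at most $t$ has more than
$\ln\rho/100$ edges.
\end{lem}

\begin{proof}
The time $\zeta$ to infect $K_\rho$ from one vertex is a sum of independent
exponentials of rates $i(\rho-i)$, for $1\le i<\rho$. Hence
$\E e^{\rho\zeta/4}\le\exp\sum_i\frac{\rho}{2i(\rho-i)}\le e\rho$, which
gives the first two claims. The expected number of paths that violate the
last claim is at most
\[
 \rho^{1/2}\sum_{j\le\ln\rho/100}\rho^{j-1}t^j/j!
 \le\rho^{-1/2}(2000e)^{\ln\rho/100}\le\rho^{-2/5}.\qedhere
\]
\end{proof}

\subsection{Blocks}

Let $k_0=\lfloor\log\log(1/t)\rfloor+1$, so $1/4<q_{k_0}\le1/2$. Fix
$1\le k\le k_0$. Put $\epsilon_j=2^{j-k}/100$ and $m_1=1$, and for
$2\le j\le k$ let
\[
 b_j=\max\Bigl(1,\Bigl\lfloor\sqrt{\epsilon_j/(tm_{j-1})}\Bigr\rfloor\Bigr),
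 \qquad m_j=b_jm_{j-1}.
\]
Induction gives $\epsilon_jq_j/8\le tm_j\le q_j$.

Take $m=m_k$ copies of $K_\rho$ in a row. The $i$th contains distinct
vertices $c_{i-1}$ and $c_i$, and the cliques are otherwise disjoint. Add an
ordered tree whose level $1$ consists of the leaves $c_1,\dots,c_m$, and in
which each node at level $j\ge2$ has $b_j$ children. Its root, at level $k$,
is the \emph{hub}. The resulting graph is a \emph{$k$-block}, with
\emph{ends} $c_0$ and $c_m$. It has $O(q_k\rho^2/\ln\rho)$ vertices and
maximum degree at most $2\rho$. Every vertex is within graph distance $k$ of
the hub.

Call a block \emph{good} if the lightest path inside it between its ends has
at least $m\ln\rho/200$ edges. This number is $\Omega(\rho q_k)$.

\begin{lem}\label{lem:block}
A $k$-block is good with probability at least $9/10$. The distance from its
hub to either end has mean $O(q_k)$.
\end{lem}

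\begin{proof}
Call a node at level $j\ge2$ \emph{leaky} if $b_j\ge2$ and an edge to one of
its children has weight at most $tm_j$. This has probability at most
$b_jtm_j\le\epsilon_j$, and $\sum_j\epsilon_j\le1/50$. Call the $i$th clique
\emph{sound} if $c_i$ has no leaky ancestor and the last claim of
Lemma~\ref{lem:clique} holds for $\{c_{i-1}\}$ and $\{c_i\}$. By Markov's
inequality, with probability at least $9/10$ half of the cliques are sound
and all distances within each clique are at most $t$. Assume this.

Suppose that the geodesic between the ends does not cross the $i$th clique.
Then it contains a tree path from some $c_a$ to some $c_b$ with $a<i\le b$.
The top node of this path is an ancestor of $c_i$, say at level $j$, and the
path has weight at most $(b-a)t\le tm_j$. So that node is leaky. Hence every
sound clique is crossed, with more than $\ln\rho/100$ edges.

For the last claim, descend from the hub along lightest edges. The expected
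weight is $\sum_j1/b_j\le\sum_j2q_j/\sqrt{\epsilon_j}=O(q_k)$. Continuing
through the cliques costs at most $mt\le q_k$ on average.
\end{proof}

A \emph{string} is a row of blocks in which the right end of each block is
identified with the left end of the next.

\subsection{Joining the blocks}

\begin{lem}\label{lem:small}
For every $D\ge3$ there is a rooted graph with diameter at most $D$, maximum
degree at most $3\rho$, $O(t^\theta\rho^2/\ln\rho)$ vertices and expected
height $\Omega(\rho t^\theta)$. For fixed even $D$ and $\rho$ large in terms
of $D$, there is one with the same bounds on diameter and degree, and
expected height $\Omega(\rho t^\theta\sqrt{\ln\rho})$.
\end{lem}

\begin{proof}
Let $k=\lceil D/2\rceil-1$. If $k>k_0$, then $t^\theta\ge1/4$ and a single
$k_0$-block proves the first claim. Otherwise take a string of
$S=\lceil t^\theta/(10q_k)\rceil$ $k$-blocks, rooted at its left end. If
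$S=1$ we are done, so assume $S\ge2$ and put $T=Sq_k\le t^\theta/5$.

For odd $D$, join all hubs to each other. For even $D$, join them to one new
vertex. The diameter is now at most $D$. The expected number of new edges of
weight at most $T$ is at most $S^2T\le1/125$ in the first case, and at most
$ST\le1/25$ in the second. There are at most $\rho$ cliques. So with
probability at least $1/2$, all new edges are heavier than $T$, the ends of
the string are within distance $T$, and half of the blocks are good. The
geodesic between the ends then crosses every block and has
$\Omega(S\rho q_k)$ edges.

For the second claim, let $S$ be the largest even integer not exceeding
$\sqrt{\ln\rho/(10q_k)}$, and let $T=Sq_k$. Take $\lfloor\rho^{1/3}\rfloor$
disjoint strings of $S$ blocks each, and join a new root $s$ to all hubs.
Since $S\le\sqrt\rho$, the degree bound holds. In a given string, the $S/2$
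edges from $s$ to its right half are all heavier than $2T$ with probability
$e^{-ST}\ge\rho^{-1/10}$. So with probability $1-o(1)$ some string has this
property. Take the first such string; its other weights are unconditioned.

By Lemma~\ref{lem:block}, the distance from $s$ to the set of ends of its
blocks has mean at most $2/S+O(q_k)=o(T)$. So with probability at least
$1/2$, its right end is within $2T$ of $s$, and half of the blocks in its
right half are good. The geodesic to the right end must then cross every
block of the right half. It has
$\Omega(S\rho q_k)=\Omega(\rho t^\theta\sqrt{\ln\rho})$ edges.
\end{proof}

\begin{lem}\label{lem:large}
For every integer $r\ge1$ there are rooted graphs of maximum degree at most
$3\rho$ with
\begin{enumerate}
\item[(a)] diameter at most $2k_0+r$, $O(r\rho^2/\ln\rho)$ vertices and
expected height $\Omega(r\rho)$;
\item[(b)] diameter at most $4k_0+4r+\ln\rho/5$ and expected height
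$\Omega(r\rho\ln\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
In a string of $k_0$-blocks, the distance between consecutive hubs has mean
at most a constant $C_6\ge1$. Call an added edge \emph{useless} if it is
heavier than the distance between its endpoints in the string.

(a) Take a string of $r$ blocks, rooted at its left end, and join
consecutive hubs. Fix a block. With probability at least $e^{-40C_6}$, the
added edges at its hub are heavier than $20C_6$. Given this, each of them is
useless with probability at least $19/20$, and the block is good with
probability at least $9/10$. If these edges are useless, the geodesic
between the ends of the string crosses the block from end to end. So each
block contributes $\Omega(\rho)$ edges on average.

(b) Let $y=\lfloor\ln\rho/(20C_6)\rfloor$. Take the graph of (a) with $ry$
blocks, and add \emph{express} edges from hub $iy$ to hub $(i+1)y$ for
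$1\le i<r$. Its diameter is at most $2k_0+2y+r$. Attach a copy, by its left
end, to each leaf of a complete $\rho$-ary tree of depth $r$, and let $s$ be
the root of that tree.

In a given copy, all express edges are heavier than $20C_6y$ with
probability at least $\rho^{-r}$. So some copy has this property with
probability at least $1-1/e$. In the first such copy, each express edge is
useless with probability at least $19/20$. At most four added edges meet a
given hub or pass over its block. The argument of (a), applied to these four
edges, shows that each block contributes $\Omega(\rho)$ edges on average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $\Hd$, bounded $\Delta$ is covered by a path of length $D$. Otherwise
take $\rho=\lfloor\Delta/3\rfloor$. Use Lemma~\ref{lem:small},
Lemma~\ref{lem:large}(a) with $r=D-2k_0$, and Lemma~\ref{lem:large}(b) with
$r=\lfloor D/8\rfloor$.

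For $\Hv$, assume that $n$ is large. Let $\delta=(D-2\log\log n)_+$ and let
$c$ be a small constant. If $\delta<6$, then $\Phi$ is within a constant
factor of its first term, because $\delta>0$ implies $\kappa_D\ge\log n$.
Apply Lemma~\ref{lem:small} with
$\rho=\lfloor c\log n\,(n/\log n)^{1/(2-\theta)}\rfloor$. The graph has at
most $n$ vertices, and its expected height is
\[
 \Omega\bigl(\log n\,(n/\log n)^{(1-\theta)/(2-\theta)}\bigr)
 =\Omega\bigl(\sqrt{n\Phi\log n}\bigr).
\]
If $\delta\ge6$, let $r=\lfloor\delta\rfloor-2=\Theta(\Phi)$. When $n/r$ is
bounded, a path on $D$ vertices suffices. Otherwise apply
Lemma~\ref{lem:large}(a) with
$\rho=\lfloor c\sqrt{(n/r)\log(2n/r)}\rfloor$. The graph has at most $n$
vertices and diameter at most $D$. Its expected height is
$\Omega(\sqrt{nr\log(2n/r)})$, and $r\le D$.
\end{proof}

\section{A lower bound for diameter two}\label{sec:two}

\begin{thm}\label{thm:two}
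There is a graph with at most $n$ vertices, and a vertex $s$ adjacent to all
others, such that $h(\tcal(G,s))=\Omega(\log^2n)$ with probability $1-o(1)$.
\end{thm}

\begin{proof}
Let $r=\lfloor\ln n/(4\ln400)\rfloor$, $g=\lfloor n^{1/8}\rfloor$,
$\rho_j=\lceil\sqrt n\rceil400^j$ and $t_j=20\ln\rho_j/\rho_j$. Take cliques
$V_1,\dots,V_r$ with $|V_j|=\rho_j$. Consecutive cliques meet in a set
$O_j=V_j\cap V_{j+1}$ of size $g$, and other pairs are disjoint. Join a new
vertex $s$ to all of these vertices. Choose $v\in V_1\setminus O_1$ and put
$O_0=\{v\}$.

Run the infection from $v$ in $G-s$, and let $\tau_0(x)$ be the infection
time of $x$. Fix $1\le j<r$. Let $\sigma_j$ be the time at which $O_j$ is
reached, and let $I(a)$ be the number of infected vertices of $V_j$ at time
$a$. Before $\sigma_j$, the set $O_j$ is hit at rate $gI$, so
$\E\int_0^{\sigma_j}I=1/g$.

Let $I^+\ge I$ be $2g$ plus the number of infected vertices in
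$V_j\setminus(O_{j-1}\cup O_j)$. It increases at rate at most $\rho_jI$.
Hence $\E I^+(\sigma_j)\le2g+\rho_j/g\le3\rho_j/g$, and
$\E I^+(\sigma_j+a)\le3e^{\rho_ja}\rho_j/g$. Since
$\rho_jt_{j+1}\le\ln n/20$,
\[
 \E\sum_{x\in V_j}\bigl(\sigma_j+t_{j+1}-\tau_0(x)\bigr)_+
 =\E\int_0^{\sigma_j+t_{j+1}}I\le4n^{1/20}/g .
\]
The left side bounds the probability that, for some $x\in V_j$, the sum of
$\tau_0(x)$ and the weight of $xs$ is at most $\sigma_j+t_{j+1}$. With
probability $1-o(1)$, this happens for no $j<r$.

On the other hand, Lemma~\ref{lem:clique} applied to $V_{j+1}\cup\{s\}$
gives $\tau(v,s)\le\sigma_j+t_{j+1}$ for all $j<r$, with probability
$1-o(1)$. So the geodesic from $v$ reaches $s$ from a vertex outside
$V_1\cup\dots\cup V_{r-1}$. It therefore contains edge-disjoint paths from
$O_{j-1}$ to $O_j$ inside $V_j$, for $1\le j<r$. By Lemma~\ref{lem:clique},
with probability $1-o(1)$ each has weight at most $t_j$, and hence more than
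$\ln\rho_j/100$ edges. The total is $\Omega(\log^2n)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{aldous}
D.~J. Aldous.
\newblock Weak concentration for first passage percolation times on graphs
and general increasing set-valued processes.
\newblock arXiv:1604.06418, 2016.

\bibitem{alwz}
R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang.
\newblock Improved bounds for the sunflower lemma.
\newblock {\em Ann. of Math.}, 194(3):795--815, 2021.

\bibitem{devroye}
L.~Devroye.
\newblock Branching processes in the analysis of the heights of trees.
\newblock {\em Acta Informatica}, 24(3):277--298, 1987.

\bibitem{ddfmmr}
L.~Devroye, V.~Dujmovi\'c, A.~Frieze, A.~Mehrabian, P.~Morin, and B.~Reed.
\newblock Notes on growing a tree in a graph.
\newblock arXiv:1707.00083, 2017.

\bibitem{janson}
S.~Janson.
\newblock One, two and three times $\log n/n$ for paths in a complete graph
with random weights.
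\newblock {\em Combin. Probab. Comput.}, 8(4):347--361, 1999.

\bibitem{lastpenrose}
G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem{lp}
R.~Lyons and Y.~Peres.
\newblock {\em Probability on Trees and Networks}.
\newblock Cambridge University Press, 2016.

\bibitem{parkpham}
J.~Park and H.~T. Pham.
\newblock A proof of the Kahn--Kalai conjecture.
\newblock {\em J. Amer. Math. Soc.}, 37(1):235--243, 2024.

\bibitem{pittel}
B.~Pittel.
\newblock Note on the heights of random recursive trees and random $m$-ary
search trees.
\newblock {\em Random Struct. Algorithms}, 5(2):337--348, 1994.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:detour}}\label{app:detour}

We insert light edges along the detours and show that the new geodesic can
use only a few of them. Counting only the inserted edges that are used is an
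idea borrowed from the fragment arguments of \cite{alwz,parkpham}.

Replace each edge by parallel copies whose weights form a rate-$1$ Poisson
process on $(0,\infty)$, and let $\Pi$ be the process of all copies. The
lightest copies have the law of the original weights. We use the
multivariate Mecke formula \cite[Theorem~4.4]{lastpenrose}: if $\Pi$ is a
Poisson process with diffuse $\sigma$-finite intensity $m$, then for
measurable $\psi\ge0$,
\[
 \E\sum_{\text{distinct }y_1,\dots,y_j\in\Pi}\psi(y_1,\dots,y_j,\Pi)
 =\int\E\,\psi\bigl(y_1,\dots,y_j,\Pi\cup\{y_1,\dots,y_j\}\bigr)\,dm^{\otimes j}.
\]

Fix vertices $v,w$, an integer $b\ge1$ and $x>0$. Call an edge
\emph{blocked} if its endpoints can be named $c,u$ so that $\tau(c,u)\ge8x$
and $u$ has at least $b$ neighbours in $B(c,x)$. Let $U_e$ be independent
and uniform on $(1,2)$. For a set $F$ of edges, let $\Pi+F$ be obtained by
adding a copy of weight $xU_e$ of each $e\in F$. Define
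\[
 Z_j=\sum_F\Pr\{\text{the geodesic from $v$ to $w$ in $\Pi+F$ uses every added copy}\mid\Pi\},
\]
where $F$ ranges over the sets of $j$ blocked edges.

\begin{lem}\label{lem:mecke}
For all $T>0$ and $j\ge1$,
$\E[Z_j;\tau(v,w)\le T]\le(2Te^{-bx}/x^2)^j/j!$.
\end{lem}

\begin{proof}
Call a copy \emph{lonely} if it lies on the geodesic from $v$ to $w$, has
weight in $(x,2x)$, and its endpoints can be named $c,u$ so that the
following holds: $u$ has at least $b$ neighbours $c'\in B(c,x)$, and none of
these edges $c'u$ has a copy with weight in $(3x,7x)$.

Added copies do not change balls of radius $x$. If $cu$ is blocked, then
$\tau(c',u)\ge7x$ for all $c'\in B(c,x)$. So an added copy of a blocked edge
is lonely in $\Pi+F$ whenever the geodesic uses it. Adding copies does not
increase $\tau(v,w)$. If $K$ is the number of lonely copies in $\Pi$, the
Mecke formula therefore gives
\[
 x^j\,\E[Z_j;\tau(v,w)\le T]\le\E\Bigl[\binom Kj;\tau(v,w)\le T\Bigr].
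\]

Expose all copies of weight at most $3x$. They determine the set $E_0$ of
edges whose endpoints are within distance $3x$. Expose also all copies of
the edges outside $E_0$. This determines the metric and the geodesic, and
the unexposed copies still form a Poisson process.

If $\tau(v,w)\le T$, there are at most $(T/x)^j/j!$ ways to choose $j$
copies on the geodesic with weights in $(x,2x)$, and $2^j$ ways to name
their endpoints. Fix a choice in which each $u$ has at least $b$ neighbours
$c'\in B(c,x)$. All the edges $c'u$ are in $E_0$. Each arises at most four
times, because a path has at most two edges at each vertex. So there are at
least $jb/4$ distinct ones. The probability that none has a copy with weight
in $(3x,7x)$ is at most $e^{-jbx}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:detour}]
By Lemma~\ref{lem:mecke} and Markov's inequality, with probability
$1-O(1/n)$ we have \eqref{eq:balls} and
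\begin{equation}\label{eq:Z}
 Z_j\le2^\ell(2Te^{-bx}/x^2)^j/j!
\end{equation}
for all $v,w$, all $b,j\le n$, and all powers of two $x,T\in[1/n,n^2]$ with
$\tau(v,w)\le T$. Fix such a $\Pi$.

Let $P$ join $v$ to $w$ and have an $(\eta,b)$-detour $(z,u,z')$. Then
$b\le n$, so $\eta\ge1/n$. Since $\mu(B(z,\eta),\{u\})\le1/b$,
\eqref{eq:balls} gives $\tau(z,u)\le\eta+2\ell/b$, and the same for $z'$.
Hence $100\eta\le2\eta+4\ell/b$, which proves $b\eta\le\ell$. Also
$1/n\le\tau(v,w)\le2\ell n$. So we may take $T$ to be the least power of two
that is at least $\tau(v,w)$, and \eqref{eq:Z} applies.

From a finite family of intervals one can choose disjoint ones that cover at
least half of the union. So it suffices to bound the total weight $S$ of a
family of disjoint spans. For each detour $(z,u,z')$ of such a family, draw
a uniform edge from $u$ to $B(z,\eta)$ and a uniform edge from $u$ to
$B(z',\eta)$, all independently. Let $W$ be the set of edges drawn. A vertex
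is within $\eta$ of at most two endpoints of spans, so each edge is
available in at most four draws. Consequently,
\[
 \Pr\{F\subseteq W\}\le(4/b)^{|F|}\quad\text{for every set $F$ of edges.}
\]

For $x=2\eta,4\eta,\dots$, let $W_x$ consist of the edges of $W$ whose
endpoints are at distance at least $8x$. These edges are blocked at scale
$x$. Let $f(x)$ be the distance from $v$ to $w$ in $\Pi+W_x$, with added
weights $xU_e$. Let $J(x)$ be the number of added copies on the
corresponding geodesic. We make three observations.
\begin{enumerate}
\item $f(2\eta)\le\tau(v,w)-S/2$. Indeed, in $\Pi+W_{2\eta}$ the endpoints
of each edge of $W$ are within $16\eta$, so each span can be bypassed at
cost at most $34\eta$.
\item $f(2x)\le f(x)+16xJ(x)$. Indeed, each added copy that is used can be
replaced by a copy of weight at most $4x$, or by an old path of weight less
than $16x$.
\item $f(x)=\tau(v,w)$ for $x\ge\ell\eta$. Indeed, the endpoints of each
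edge of $W$ are within $2\eta+2\ell/b\le4\ell\eta$, so $W_x$ is empty.
\end{enumerate}

If the geodesic in $\Pi+W_x$ uses exactly the added copies of $F$, then it
is also the geodesic in $\Pi+F$. So $\Pr\{J(x)=j\}\le(4/b)^jZ_j$ for
$j\ge1$, where probabilities are over $W$ and the $U_e$. For $x<\ell\eta$,
\eqref{eq:Z} gives
\[
 \E\,2^{J(x)}\le2^\ell\exp\bigl(16Te^{-bx}/(bx^2)\bigr).
\]
By Jensen's inequality, $\E J(x)\le\ell+24Te^{-bx}/(bx^2)$. Combine this
with the three observations, and use $bx\ge1$:
\[
 \frac S2\le\sum_{\substack{x=2\eta,4\eta,\dots\\x<\ell\eta}}16x\,\E J(x)
 =O\bigl(\ell^2\eta+Te^{-b\eta}\bigr).\qedhere
\]
\end{proof}

\end{document}
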